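\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\ve}{\varepsilon}
\newcommand{\Loss}{\mathit{Loss}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\osc}{osc}

\title[Network-independent PINN error bounds for the DNLS]{Network-independent PINN error bounds and the sharp boundary threshold for localized wave solutions of the derivative nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Physics-informed neural networks (PINNs) have been used to simulate rational solitons and rogue waves of the derivative nonlinear Schr\"odinger equation (DNLS) from initial and Dirichlet data. We study when a small integrated loss guarantees a small error. If the boundary mismatch is measured in $H^s(0,T)$ with $s>1/2$, then, once the loss is small, the $L^2$ error at every time is at most a constant times the square root of the loss. This holds for every smooth solution and requires no bound on the size, weights, amplitude or derivatives of the network, although $L^2$ is the scaling-critical space. The threshold $1/2$ is sharp. For $s<1/2$, which includes the usual PINN and improved PINN losses, there are networks whose loss tends to zero while their error tends to infinity. The error bound rests on a Jacobian identity for the potential of the error and does not use integrability.
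\end{abstract}

\maketitle

\section{Introduction}

The derivative nonlinear Schr\"odinger equation (DNLS)
\begin{equation}\label{dnls}
iq_t+q_{xx}+i(|q|^2q)_x=0
\end{equation}
models Alfv\'en waves in plasmas and short pulses in optical fibers. Kaup and Newell found its Lax pair \cite{KN}. Guo, Ling and Liu constructed its rational solitons and rogue waves of high order \cite{GLL}. The scaling $q\mapsto\lambda^{1/2}q(\lambda x,\lambda^2t)$ preserves both the equation and the $L^2$ norm, so stability in this norm is a critical problem. Biagioni and Linares showed that the flow is not uniformly continuous below $H^{1/2}$ \cite{BL}. Harrop-Griffiths, Killip, Ntekoume and Vi\c{s}an used integrability to prove that it is continuous on $L^2(\R)$ \cite{HKNV}. That theorem concerns exact solutions on the whole line. Erdo\u{g}an, G\"urel and Tzirakis treated Dirichlet data on the half-line above $H^{1/2}$ \cite{EGT}.

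The physics-informed neural network (PINN) of Raissi, Perdikaris and Karniadakis minimizes the mean squares of the residual and of the initial and boundary mismatch \cite{RPK}. Pu, Li and Chen combined it with the locally adaptive activation functions of Jagtap, Kawaguchi and Karniadakis \cite{JKK}. Their improved PINN (IPINN) reproduced four localized waves of \eqref{dnls} with relative $L^2$ errors between about $5\times10^{-3}$ and $7\times10^{-2}$ \cite{PLC}. More solutions were simulated in \cite{PPC}. In these works the accuracy is measured against a known solution and is not deduced from the loss.

Mishra and Molinaro derived PINN error bounds from the stability of the underlying equation \cite{MM}. Bai et al. did so for several dispersive equations, with constants involving norms of the network \cite{BKMM}. Alejo et al. treated the subcritical nonlinear Schr\"odinger equation on the line, with a differentiated residual and assumed bounds on the $H^1$ and Strichartz norms of the network \cite{ACFMV}. Freire, Mu\~noz and Valenzuela obtained conditional bounds of a similar kind for generalized KdV equations \cite{FMV}. For the DNLS itself, the recent Fourier--Galerkin error analysis of Wang, Li and Li uses an inverse inequality and a mesh condition \cite{WLL}, and these are unavailable for general networks.

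We prove an $L^2$ error bound for the DNLS on an interval which is linear in the undifferentiated residual and assumes nothing about the network beyond smoothness and a small loss. We also find the boundary regularity that such a bound requires. To our knowledge both results are new. The threshold $1/2$ is the one that Bona, Sun and Zhang found for the linear Schr\"odinger equation on an interval \cite{BSZ}. For elliptic problems, the need to match the loss to the stability theory was stressed by Bonito et al. \cite{BDPS}.

The proofs draw on several classical ideas: the relative entropy method \cite{Da}, the extra regularity of Jacobians \cite{CLMS}, normal forms (see \cite{MY} for the DNLS), Carleson's embedding argument, local smoothing \cite{CS} and nonlinear geometric optics \cite{CDS}.

Section 2 defines the losses and states the two theorems. Section 3 estimates the cubic part of the error on small space-time boxes. Section 4 sums these estimates up to the boundary, proves the theorems and applies them to localized waves. Section 5 concludes.

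\section{Methodology}

After a translation and a scaling, the domain is $\Omega=[0,1]\times[0,T]$. Throughout, $q$ is a smooth solution of \eqref{dnls} on $\Omega$, of any size. We extend it to a function in $C_c^\infty(\R^2)$. For a smooth $p:\Omega\to\mathbb C$ put
\[
r[p]=ip_t+p_{xx}+i(|p|^2p)_x,\qquad g_j(t)=p(j,t)-q(j,t),\quad j=0,1.
\]

\subsection{The PINN and IPINN methods}
Here $\Re p$ and $\Im p$ are the outputs of a feedforward $\tanh$ network. In the IPINN, the input of neuron $i$ in hidden layer $d$ is multiplied by $na_i^d$, where $n$ is fixed and $a_i^d$ is trainable. For $s\ge0$ define
\begin{equation}\label{loss}
\Loss_s(p)=\|p(\cdot,0)-q(\cdot,0)\|_{L^2(0,1)}^2+\|r[p]\|_{L^2(\Omega)}^2+\sum_{j=0,1}\|g_j\|_{H^s(0,T)}^2 .
\end{equation}
Up to fixed weights, $\Loss_0$ is the PINN loss of \cite{PLC} with sample means replaced by integrals. The IPINN adds a slope recovery term $\Loss_{\rm slope}>0$, the reciprocal of the mean over $d$ of $\exp(\operatorname{mean}_i a_i^d)$.

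\subsection{The PINN method with a Sobolev boundary loss}
We propose to use $s>1/2$. The simplest choice is $s=1$. It adds the time derivative of the boundary mismatch to the usual loss, and it still involves only the initial and Dirichlet data.

\begin{theorem}\label{T1}
Let $s>1/2$. There are $\delta_0,C>0$, depending only on $q$, $T$ and $s$, such that every smooth $p$ with $\Loss_s(p)\le\delta_0^2$ satisfies
\[
\max_{0\le t\le T}\|p(\cdot,t)-q(\cdot,t)\|_{L^2(0,1)}\le C\,\Loss_s(p)^{1/2}.
\]
\end{theorem}

\begin{theorem}\label{T2}
Let $0\le s<1/2$. For every $q$ and every positive number of hidden layers, there are IPINN networks $p_m$ such that
\[
\Loss_s(p_m)+\Loss_{\rm slope}\to0,\qquad \big\||p_m|-|q|\big\|_{L^2(\Omega)}\to\infty .
\]
The same holds for ordinary $\tanh$ networks, with the slope term omitted.
\end{theorem}

The power $1/2$ of the loss in Theorem \ref{T1} is optimal, as $p=q+c$ with a small constant $c$ shows.

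\subsection{The potential of the error}
Let $w=p-q$ and $r=r[p]$, and let $\delta>0$ satisfy $\Loss_s(p)\le\delta^2$. Fix $\tau\in(0,T]$ and set
\[
\ve=\ve(\tau)=\delta+\max_{0\le t\le\tau}\|w(t)\|_{L^2}.
\]
Constants in $\lesssim$ depend only on $q,T,s$. In particular they do not depend on $p$ or $\tau$. For $0\le t\le\tau$ define
\begin{gather*}
K=|w|^2w,\qquad N=2|w|^2q+w^2\bar q+2|q|^2w+q^2\bar w,\qquad F=-i\int_0^xr\,dy,\\
W(x,t)=\int_0^xw(y,t)\,dy+\int_0^t(iw_x-K-N)(0,t')\,dt'.
\end{gather*}
Extend $W$ and $w$ continuously to $t\in\R$ so that they are independent of $t$ for $t\le0$ and for $t\ge\tau$. Extend $K,N,F$ by zero, and let $\sigma(t)$ be the indicator of $[0,\tau]$. Then $\|F\|_{L^2}\le\ve$. Since $K+N=|p|^2p-|q|^2q$ on $[0,\tau]$,
\begin{equation}\label{pot}
W_x=w,\qquad W_t=i\sigma w_x-K-N+F .
\end{equation}
Because $K\bar w$ is real, the Jacobian of $W$ has no quartic term:
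\begin{equation}\label{jac}
\Im(W_t\bar w)=\tfrac12\sigma(|w|^2)_x+Z,\qquad Z=-\Im(q\bar K)-\sigma\Im(q^2\bar w^2)+\Im(F\bar w).
\end{equation}
The time derivative of $\|w\|_{L^2}^2$ contains $\int\bar q_xK\,dx$, which cannot be bounded by $\|w\|_{L^2}$ at a fixed time. We use \eqref{jac} to bound its time integral.

\section{Local estimates for the cubic term of the DNLS}

A \emph{box} with center $z=(x_0,t_0)$ and size $\ell$ is
\[
Q=Q(z,\ell)=(x_0-\ell,x_0+\ell)\times(t_0-\ell^2,t_0+\ell^2).
\]
We write $cQ=Q(z,c\ell)$, and $U_Q$ for the mean of $U$ on $Q$. The box is \emph{admissible} if $4Q\subset(0,1)\times\R$. A smooth $\phi$ is \emph{adapted} to $Q$ if it vanishes outside $Q$ and $|\partial_x^j\partial_t^k\phi|\lesssim\ell^{-j-2k}$ for $j\le2$, $k\le1$. Define
\[
\E(U;I\times J)=\int_J\int_I|U_x|^2+\int_I\int_J\int_J\frac{|U(x,t)-U(x,t')|^2}{|t-t'|^2}\,dt\,dt'\,dx .
\]
By Plancherel's theorem, $\E(U):=\E(U;\R^2)$ is comparable to $\iint(\xi^2+|\lambda|)|\hat U(\xi,\lambda)|^2$.

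Let $\chi$ be Lipschitz and vanish outside $Q$, with $|\chi|+\ell|\chi_x|+\ell^2|\chi_t|\lesssim1$. We use the standard inequalities
\begin{gather}
\|U-U_Q\|_{L^2(Q)}^2\lesssim\ell^2\E(U;Q),\qquad \E(\chi U)\lesssim\E(U;Q)+\ell^{-2}\|U\|_{L^2(Q)}^2,\label{std1}\\
\Big|\iint\chi U\,\bar W_t\Big|^2\lesssim\E(\chi U)\,\E(W;Q).\label{std2}
\end{gather}
The first two are the Poincar\'e and cutoff inequalities. For \eqref{std2}, fix $x$ and subtract the time mean of $W$. Then reflect evenly across the ends of the time interval, cut off, and apply Plancherel's theorem in $t$.

\subsection{An identity for the cubic term}

\begin{lemma}\label{Lid}
Let $\phi$ be adapted to a box $Q\subset(0,1)\times\R$ of size $\ell$, and let $V=W-W_Q$. Then $\iint\phi K=\Gamma(\phi)+\mathcal R(\phi)$, where
\[
\Gamma(\phi)=-\iint\sigma\phi_xV|w|^2+\frac i2\iint V^2(\phi_x\bar W_t-\phi_t\bar w),\qquad \mathcal R(\phi)=2\iint\phi VZ .
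\]
With $e=\E(W;Q)$ and $v=\|V\|_{L^\infty(Q)}$,
\begin{align}
|\Gamma(\phi)|^2&\lesssim\ell^{-2}e\,\big(\E(V^2;Q)+\ell^{-2}\|V^2\|_{L^2(Q)}^2\big),\label{Gam}\\
|\mathcal R(\phi)|&\lesssim(1+v)\,e+(\ell+v)\,e^{1/2}\|F\|_{L^2(Q)}.\label{Rem}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{jac},
\[
\partial_t(V^2\bar w)-\partial_x(V^2\bar W_t)=4iV\Im(W_t\bar w)=2i\sigma(V|w|^2)_x-2iK+4iVZ .
\]
Testing against $\phi$ gives the identity. Estimate \eqref{Gam} follows from $2Vw=(V^2)_x$, the Cauchy--Schwarz inequality, and \eqref{std1}--\eqref{std2} with $\chi=\ell\phi_x$.

In $Z$, substitute $K=i\sigma w_x-W_t-N+F$. After an integration by parts, the terms with $w_x$ contribute at most $C\iint_Q(|w|^2+\ell^{-1}|V||w|)\lesssim e$. The terms with $W_t$ contribute $O(e)$, by \eqref{std1}--\eqref{std2} and conjugation. The other terms are bounded by $C\iint_Q|V|(|w|^2+|w|+|F|+|F||w|)$. Together with \eqref{std1} this gives \eqref{Rem}.
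\end{proof}

\subsection{Summation over scales}
The next lemma sums Lemma \ref{Lid} over all scales without a logarithmic loss. This is what removes the dependence on the network.

\begin{lemma}\label{Lsq}
Let $Q$ be admissible of size $R$, and write $3Q=I'\times J'$. Suppose that $\ve\le X\le1$ and
\begin{equation}\label{carl}
\E(W;I'\times J)\le X^2|J|\quad\text{for every interval }J\subset J'.
\end{equation}
Then on $3Q$
\begin{equation}\label{hold}
|W(x,t)-W(x',t')|\lesssim X\big(|x-x'|^{1/2}+|t-t'|^{1/4}\big).
\end{equation}
Moreover, every Lipschitz $\Theta$ vanishing outside $2Q$ satisfies
\begin{equation}\label{dual}
\Big|\iint K\Theta\Big|^2\lesssim X^2\big(\E(W;3Q)+R^2\|F\|_{L^2(3Q)}^2\big)\,\E(\Theta).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: H\"older continuity.} Let
\[
d\mu=\|W(t)-W(t')\|_{L^2(I')}^2\,|t-t'|^{-2}\,dt\,dt'.
\]
The mean of $\|W(t)-W(t')\|^2_{L^2(I')}$ over $J\times J$ is at most $\mu(J\times J)\le X^2|J|$. Summing the differences of means over nested dyadic intervals gives $\|W(t)-W(t')\|_{L^2(I')}\lesssim X|t-t'|^{1/2}$. Also $|W(x,t)-W(x',t)|\le X|x-x'|^{1/2}$. Averaging over a space interval of length $|t-t'|^{1/2}$ now gives \eqref{hold}.

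\emph{Step 2: reduction to a square function.} Take a real $\rho\in C_c^\infty(Q(0,1))$, even in each variable and of integral one. Let $\rho_\ell=\ell^{-3}\rho(x/\ell,t/\ell^2)$. For $R/4<\ell_0<R/2$, differentiation in $\ell$ gives
\[
\iint K\Theta=\iint(K*\rho_{\ell_0})(\Theta*\rho_{\ell_0})-2\int_0^{\ell_0}\!\iint(K*\rho_\ell)(\Theta*\partial_\ell\rho_\ell)\,d\ell .
\]
Since $|\ell\partial_\ell\hat\rho_\ell|\lesssim\min\{1,\ell^2(\xi^2+|\lambda|)\}$, we have $\int_0^\infty\|\Theta*\partial_\ell\rho_\ell\|_{L^2}^2\,d\ell/\ell\lesssim\E(\Theta)$. Also $\|\Theta\|_{L^2}\lesssim R\|\Theta_x\|_{L^2}$. Averaging over $\ell_0$, we obtain
\[
\Big|\iint K\Theta\Big|^2\lesssim\E(\Theta)\int_{\mathcal D}|K*\rho_\ell(z)|^2\,\ell\,dz\,d\ell,\qquad \mathcal D=\{(z,\ell):Q(z,\ell)\subset3Q\}.
\]
The function $\ell^3\rho_\ell(\cdot-z)$ is adapted to $Q'=Q(z,\ell)$. So Lemma \ref{Lid} splits $K*\rho_\ell(z)$ as $\Gamma_{z,\ell}+\mathcal R_{z,\ell}$.

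\emph{Step 3: the remainder.} On $Q'$ we have $e\lesssim X^2\ell^2$ and $v\lesssim X\ell^{1/2}$. Hence
\[
|\mathcal R_{z,\ell}|^2\lesssim X^2\ell^{-4}\big(\E(W;Q')+\ell\|F\|_{L^2(Q')}^2\big).
\]
Integration in $z$ replaces $Q'$ by $3Q$ and gives a factor $O(\ell^3)$. Thus
\[
\int_{\mathcal D}|\mathcal R_{z,\ell}|^2\ell\,dz\,d\ell\lesssim X^2\big(R\,\E(W;3Q)+R^2\|F\|_{L^2(3Q)}^2\big).
\]

\emph{Step 4: the main term.} Fix $t_0$ and $\ell$, and let $J=(t_0-\ell^2,t_0+\ell^2)$. For $t\in J$, let $\omega(t)$ be the supremum of $|W(x,t)-W_{Q'}|$ over all $x_0$ with $Q'\subset3Q$ and all $|x-x_0|<\ell$. By \eqref{hold},
\[
\omega\lesssim X\ell^{1/2},\qquad |\omega(t)-\omega(t')|\lesssim X|t-t'|^{1/4}.
\]
If $\min_{[t,t']}\omega^2>u$, then $t$ and $t'$ lie in one component of the open set $\{\omega^2>u\}$. By \eqref{carl}, such pairs have $\mu$-measure at most $X^2|\{\omega^2>u\}|$. Integrating in $u$ gives $\iint_{J\times J}\min_{[t,t']}\omega^2\,d\mu\le X^2\int_J\omega^2$. Therefore
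\[
\iint_{J\times J}(\omega(t)+\omega(t'))^2d\mu\lesssim X^2\Lambda,\qquad \Lambda(t_0,\ell):=\int_J\omega^2dt+\iint_{J\times J}|t-t'|^{1/2}d\mu .
\]
This bounds the time part of $\E(V^2;Q')$, where $V=W-W_{Q'}$. Its space part and $\ell^{-2}\|V^2\|_{L^2(Q')}^2$ are both $O(X^2\int_J\omega^2)$. So \eqref{Gam} gives $|\Gamma_{z,\ell}|^2\lesssim\ell^{-8}X^2\Lambda\,\E(W;Q')$. Since $\int\E(W;Q')\,dx_0\le2\ell\,\E(W;I'\times J)\le4X^2\ell^3$,
\[
\int_{\mathcal D}|\Gamma_{z,\ell}|^2\ell\,dz\,d\ell\lesssim X^4\iint\ell^{-4}\Lambda\,dt_0\,d\ell .
\]

Let $\osc(t,\ell)$ be the supremum of $|W(x,t)-W(x',t)|$ over $x,x'\in I'$ with $|x-x'|\le2\ell$. Comparing with space means, we find
\[
\omega(t)\le\osc(t,\ell)+\frac{1}{(2\ell)^{1/2}|J|}\int_J\|W(t)-W(t')\|_{L^2(I')}\,dt'.
\]
Hence $\Lambda\lesssim\int_J\osc(t,\ell)^2dt+\iint_{J\times J}|t-t'|^{1/2}d\mu$. Next, $\osc(t,\ell)$ is at most the integral over $(0,2\ell)$ of the decreasing rearrangement of $|w(t)|\mathbf 1_{I'}$. Hardy's inequality therefore gives $\int_0^\infty\osc(t,\ell)^2\ell^{-2}d\ell\lesssim\|w(t)\|_{L^2(I')}^2$. Consequently
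\[
\iint\ell^{-4}\Lambda\,dt_0\,d\ell\lesssim\iint_{3Q}|w|^2+\iint_{J'\times J'}|t-t'|^{1/2}\int_{2\ell^2>|t-t'|}\frac{d\ell}{\ell^2}\,d\mu\lesssim\E(W;3Q).
\]
Steps 2--4 prove \eqref{dual}.
\end{proof}

\subsection{Time regularity from small mass}

\begin{lemma}\label{Ltime}
Let $Q$ be admissible. Suppose that $|\iint W_t\Theta|\le B\,\E(\Theta)^{1/2}$ for all Lipschitz $\Theta$ vanishing outside $2Q$. Then $\E(W;Q)\lesssim\|w\|_{L^2(2Q)}^2+B^2$.
\end{lemma}

\begin{proof}
The claim does not involve the equation and is invariant under parabolic scaling, so take $Q=Q(0,1)$. Let $\psi\in C_c^\infty(-2,2)$ have integral one. Let $f(t)=\int\psi W\,dx$, and let $c$ be the mean of $f$ on $(-4,4)$. The test function $\psi(x)\int_{-4}^t\overline{(f-c)}\,dt'$ vanishes at $t=\pm4$ and gives $\|f-c\|_{L^2(-4,4)}\lesssim B$. Hence
\[
\|W-c\|_{L^2(2Q)}\lesssim B_1:=B+\|w\|_{L^2(2Q)}.
\]
Let $U=\chi(W-c)$, with $\chi$ adapted to $2Q$ and equal to one on $Q$. Then $\|U\|_{L^2}+\|U_x\|_{L^2}\lesssim B_1$. By \eqref{std1},
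\[
\Big|\iint U_t\Psi\Big|\lesssim B_1\big(\E(\Psi)^{1/2}+\|\Psi\|_{L^2}\big)
\]
for Schwartz functions $\Psi$, and by density whenever the right side is finite. Take for $\Psi$ the conjugate of the Hilbert transform of $U$ in $t$. This gives $\E(U)\lesssim B_1^2+B_1\E(U)^{1/2}$, which proves the claim.
\end{proof}

\begin{proposition}\label{Ploc}
There is $\ve_1>0$, depending only on $q$, with the following property. Suppose $\ve\le\ve_1$. Let $Q$ be admissible of size $\ell$, and put $M(Q)=\iint_{4Q}(|w|^2+\ell^2|F|^2)$. Then
\begin{align}
\E(W;Q)&\lesssim M(Q),\label{a}\\
\Big|\iint K\Theta\Big|&\lesssim\ve M(Q)^{1/2}\E(\Theta)^{1/2}&&\text{for Lipschitz $\Theta$ vanishing outside $Q$},\label{b}\\
\Big|\iint K\phi\Big|&\lesssim(1+\ve\ell^{-1/2})M(Q)&&\text{for $\phi$ adapted to $Q$}.\label{c}
\end{align}
\end{proposition}

\begin{proof}
Fix $0<\eta\le\ve^2$ and let $M_\eta(Q)=M(Q)+\eta|4Q|$. We prove $\E(W;Q)\le C_0M_\eta(Q)$ by induction on the size, where $C_0\ge1$ is chosen below. For a box of size $R$, the time part of $\E(W;Q)$ is at most $8R^5\|W_t\|_{L^\infty}^2$. This is at most $\eta|4Q|$ for all sufficiently small $R$. Only this starting size depends on $p$ and $\eta$.

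Assume the bound for sizes at most $R/4$. Let $Q$ be admissible of size $R$, with $3Q=I'\times J'$. Given $J\subset J'$, let $\ell^2=|J|/288\le R^2/16$. Split each time increment into $576$ equal parts. At the cost of an absolute constant, this restricts the time part of $\E(W;I'\times J)$ to $|t-t'|<\ell^2/2$. The resulting region is covered by boxes of size $\ell$ centered on a grid in $I'\times J$. Their fourfold dilates have bounded overlap and lie in $4Q\cap\{t\in3J\}$, where $3J$ is the concentric interval of triple length. The induction hypothesis gives
\[
\E(W;I'\times J)\lesssim C_0\iint_{4Q\cap\{t\in3J\}}\big(|w|^2+|J||F|^2+\eta\big)\lesssim C_0\min\{M_\eta(Q),\ve^2|J|\}.
\]
So, for small $\ve_1$, Lemma \ref{Lsq} applies with $X^2$ a fixed multiple of $C_0\ve^2$. For $\Theta$ vanishing outside $2Q$ it gives
\begin{equation}\label{Kstep}
\Big|\iint K\Theta\Big|^2\lesssim C_0^2\ve^2M_\eta(Q)\,\E(\Theta).
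\end{equation}
We have $|N|\lesssim|w|+|w|^2$ and $\|\Theta(t)\|_{L^\infty}\lesssim R^{1/2}\|\Theta_x(t)\|_{L^2}$. Hence the other terms of $W_t$ in \eqref{pot} contribute $O(M(Q)^{1/2}\|\Theta_x\|_{L^2})$ to $\iint W_t\Theta$. By Lemma \ref{Ltime},
\[
\E(W;Q)\le C_1(1+C_0^2\ve^2)M_\eta(Q),
\]
with $C_1\ge1$ independent of $C_0$. Choosing $C_0=2C_1$ and then $\ve_1$ small closes the induction.

Letting $\eta\to0$ gives \eqref{a}, and \eqref{Kstep} gives \eqref{b}. Finally, \eqref{hold} now holds with $X\lesssim\ve$, so $v\lesssim\ve\ell^{1/2}$ in Lemma \ref{Lid}. By \eqref{Gam} and \eqref{std1}, $|\Gamma(\phi)|\lesssim\ell^{-1}ve$. Combining this with \eqref{Rem} and \eqref{a} gives \eqref{c}.
\end{proof}

\section{Error bound and boundary threshold for localized wave solutions of the DNLS}

It suffices to prove Theorem \ref{T1} for $1/2<s<5/8$. In Sections 4.1 and 4.2 we assume $\ve\le\ve_1$ and put
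\[
\alpha=3-4s\in(\tfrac12,1),\qquad d(x)=\min(x,1-x),\qquad S=\ve^2+\int_0^\tau\!\!\int_0^1d^{-\alpha}|w|^2\,dx\,dt .
\]
The number $S$ is finite because $w$ is bounded.

For $0<\theta\le1/20$, take a Whitney covering of $(0,1)\times\R$ by boxes $Q$ of size $\ell=\theta d(x_0)$. Thus the boxes $\frac12Q$ cover the strip, the boxes $4Q$ have bounded overlap, and there is a partition of unity $\phi_Q$ adapted to the boxes. The constants here are independent of $\theta$. Sums over $Q$ include only the boxes that meet $\{0\le t\le\tau\}$. For these, $4Q$ lies in $\{-C\theta^2d^2<t<\tau+C\theta^2d^2\}$. Hence
\begin{equation}\label{sums}
\sum_QM(Q)\lesssim\int_0^\tau\|w\|_{L^2}^2dt+\theta^2\ve^2,\qquad \sum_Q\ell^{-\alpha}M(Q)\le C_\theta S .
\end{equation}

\subsection{Estimates up to the boundary}
In this subsection $\theta=1/20$. Let $\Delta(x,h)=\|W(x,\cdot+h^2)-W(x,\cdot)\|_{L^2(\R)}$.

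\begin{lemma}\label{Ltr}
We have
\[
\int_0^1\!\!\int_0^1d(x)^{-\alpha}\Delta(x,h)^2\,\frac{dh}{h^3}\,dx+\sum_{j=0,1}\|W_t(j,\cdot)\|_{H^{-s}(\R)}^2\lesssim S .
\]
\end{lemma}

\begin{proof}
If $40h<d(x)$, then $(x,t)$ and $(x,t+h^2)$ lie in one Whitney box. The difference of $W$ at these points vanishes unless the box meets $\{0\le t\le\tau\}$. By \eqref{a} and \eqref{sums}, this part of the double integral is $O(S)$.

Now let $h\le1/160$ and $0\le x\le40h$. Compare $W(x,\cdot)$ with $W(y,\cdot)$ for $40h<y<80h$. The time differences vanish unless $-h^2<t<\tau$, so
\[
\Delta(x,h)^2\lesssim H(h):=\frac1h\int_{40h}^{80h}\Delta(y,h)^2dy+\int_0^\tau\Big(\int_0^{80h}|w|\,dy\Big)^2dt+h^3\ve^2 .
\]
The preceding paragraph and the weighted Hardy inequality give $\int_0^{1/160}H(h)h^{-2-\alpha}dh\lesssim S$. Since $\int_0^{40h}x^{-\alpha}dx\lesssim h^{1-\alpha}$, this bounds the part $x\le40h$ of the double integral. The right end is treated in the same way. Larger $h$ are covered by $\Delta(x,h)\le160^2\Delta(x,h/160)$.

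Taking $x=j$ in the same estimates gives $\int_0^1\Delta(j,h)^2h^{-2-\alpha}dh\lesssim S$. The trace bound follows from Plancherel's theorem, because
\[
\int_0^1\frac{|e^{i\lambda h^2}-1|^2}{\lambda^2}\,\frac{dh}{h^{2+\alpha}}\gtrsim(1+|\lambda|)^{-(3-\alpha)/2}=(1+|\lambda|)^{-2s}.\qedhere
\]
\end{proof}

The following local smoothing estimate shows that the error cannot stay concentrated at the boundary.

\begin{lemma}\label{Lsm}
If $\ve_1$ is small enough, depending on $q,T,s$, then $S\lesssim\ve^2$.
\end{lemma}

\begin{proof}
\emph{Step 1: a multiplier identity.} Let $\gamma(u)=u^{-\alpha}\zeta(u)$, where $\zeta$ is smooth and real, $\zeta=1$ on $[0,\frac12]$ and $\zeta=0$ on $[1,\infty)$. Define
\begin{gather*}
k(x,y)=\operatorname{sgn}(x-y)\min(x,y)\,\gamma(x+y),\qquad b(x)=2x\gamma(2x),\\
G=\int_0^1k(x,y)w(y)\,dy,\qquad P=\int_0^1k_x(x,y)w(y)\,dy .
\end{gather*}
Derivatives of $k$ are taken off the diagonal. They satisfy $|k_x|\lesssim(x+y)^{-\alpha}$ and $|k_{xx}|+|k_{xy}|\lesssim(x+y)^{-1-\alpha}$. We have $G(0)=G(1)=P(1)=0$ and $k_x(x,0)=k_x(x,1)=0$. Accounting for the jumps on the diagonal, we find
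\begin{equation}\label{P}
G_x=bw+P,\qquad P_x=\tfrac12b'w+\int_0^1k_{xx}w\,dy,\qquad P=\tfrac12b'W-\int_0^1k_{xy}W\,dy .
\end{equation}
Moreover, $k_{xx}(x,y)+k_{xx}(y,x)=-2\gamma'(x+y)$.

Let $\mathcal A(t)=\Im\int\bar wG\,dx$, so that $|\mathcal A|\lesssim\ve^2$. The kernel $k$ is real and antisymmetric, hence $\mathcal A'=2\Im\int\bar w_tG=2\Im\int W_t\bar G_x$. Insert \eqref{pot}, \eqref{jac} and \eqref{P}, and integrate by parts. For $0<t<\tau$ this gives
\begin{equation}\label{mor}
\begin{split}
\mathcal A'={}&-2\int b'|w|^2+2\iint\gamma'(x+y)w(x)\bar w(y)\,dx\,dy\\
&-2\Re\big(g_0\bar P(0)\big)+2\int bZ+2\Im\int(F-N-K)\bar P .
\end{split}
\end{equation}
Here $b'=2(1-\alpha)(2x)^{-\alpha}+O(1)$ and $\gamma'(u)=-\alpha u^{-1-\alpha}+O(1)$. The kernel $(x+y)^{-1-\alpha}$ is positive semidefinite, being a positive multiple of $\int_0^\infty\xi^\alpha e^{-\xi x}e^{-\xi y}d\xi$. So the first line on the right of \eqref{mor} is at most $-c\int x^{-\alpha}|w|^2+C\ve^2$, with $c>0$.

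\emph{Step 2: the terms other than $K\bar P$.} By the Cauchy--Schwarz inequality and $\frac12<\alpha<1$,
\[
|P(x)|\lesssim\ve x^{1/2-\alpha},\qquad \|P\|_{L^2}\lesssim\ve,\qquad |P(0)|^2\lesssim\int x^{-\alpha}|w|^2 .
\]
After integration over $(0,\tau)$, the boundary term is $O(\ve S^{1/2})$, and the terms $(F-N)\bar P$ give $O(\ve^2+\ve S)$. The functions $b\bar q\phi_Q$ are adapted. Hence \eqref{c} and \eqref{sums} give $|\iint bZ|\lesssim\ve^2+\ve S$.

\emph{Step 3: the term $K\bar P$.} Write $P=P_Q+(P-P_Q)$ on each box, where $|P_Q|\lesssim\ve\ell^{1/2-\alpha}$. By \eqref{c}, \eqref{b} and \eqref{std1},
\[
\Big|\iint K\bar P\Big|\lesssim\ve\sum_Q\ell^{-\alpha}M(Q)+\ve\sum_QM(Q)^{1/2}\E(P;Q)^{1/2}\lesssim\ve S+\ve\sum_Q\ell^\alpha\E(P;Q).
\]
We claim that the last sum is $O(S)$. The map
\[
f\mapsto x^{-\alpha}|f(x)|+\int_0^1(x+y)^{-1-\alpha}|f(y)|\,dy
\]
is bounded from $L^2(x^{-\alpha}dx)$ to $L^2(x^\alpha dx)$. This follows from Hilbert's inequality, since $(xy)^{\alpha/2}(x+y)^{-1-\alpha}\le(x+y)^{-1}$. Note also that $\ell\lesssim x$ on $Q$.

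Apply this bound to time differences of the last formula in \eqref{P}. By Lemma \ref{Ltr}, the time parts of the sum total $O(S)$. Apply it to the middle formula. The space parts over $0\le t\le\tau$ then total $O(S)$. At each $x$ the remaining times form a set of length $O(x^2)$, on which $|P_x|\lesssim x^{-\alpha}|w|+\ve x^{-1/2-\alpha}$. They contribute $O(\ve^2)$. This proves the claim.

\emph{Step 4: conclusion.} Integrating \eqref{mor} gives
\[
\int_0^\tau\!\!\int_0^1x^{-\alpha}|w|^2\lesssim\ve^2+\ve S^{1/2}+\ve S .
\]
Replacing $W(x)$ by $-W(1-x)$ only reflects $K,N,F,Z$ and changes their signs. These terms were estimated in absolute value, so the same bound holds with the weight $(1-x)^{-\alpha}$. Thus $S\lesssim\ve^2+\ve S^{1/2}+\ve S$, and the lemma follows for small $\ve$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
By \eqref{pot}, for $0<t<\tau$,
\[
\frac d{dt}\|w\|_{L^2}^2=2\Re\big[\bar wW_t\big]_0^1+2\Re\int\bar w_x(K+N-F).
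\]
A direct computation gives
\[
2\Re\big(\bar w_x(K+N)\big)=\tfrac12(|w|^4)_x+2\Re(\bar qK_x)+2|q|^2(|w|^2)_x+\Re\big(q^2(\bar w^2)_x\big).
\]
Integrate by parts in $x$, and then integrate over $(0,\tau)$. Since $s>1/2$, we have $\|g_j\|_{L^\infty}\lesssim\delta\le1$. So the boundary terms that are polynomial in $g_j,\bar g_j$ contribute $O(\delta^2)$. The term with $F$ contributes $O(\delta\ve)$, because $F_x=-ir$ and $|F|\le\|r(t)\|_{L^2}$. Therefore
\[
\|w(\tau)\|_{L^2}^2\lesssim\delta\ve+\int_0^\tau\|w\|_{L^2}^2dt+\sum_{j=0,1}\Big|\int_0^\tau\bar g_j\,W_t(j,t)\,dt\Big|+\Big|\iint\bar q_xK\Big| .
\]

The function $W_t(j,\cdot)$ vanishes outside $[0,\tau]$, so $g_j$ may be replaced by any extension in $H^s(\R)$. By Lemmas \ref{Ltr} and \ref{Lsm}, the boundary integrals are $O(\delta\ve)$. For the last term, apply \eqref{c} to each $\bar q_x\phi_Q$, and use \eqref{sums} and Lemma \ref{Lsm}. We obtain
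\[
\|w(\tau)\|_{L^2}^2\le C\delta\ve(\tau)+C\int_0^\tau\ve(t)^2dt+\big(C\theta^2+C_\theta\ve(\tau)\big)\ve(\tau)^2,
\]
with $C$ independent of $\theta$. The right side is nondecreasing in $\tau$, so it also bounds $\max_{t\le\tau}\|w(t)\|^2_{L^2}$. Choose $\theta$ small, and then decrease $\ve_1$. As long as $\ve(\tau)\le\ve_1$, it follows that
\[
\ve(\tau)^2\lesssim\delta^2+\int_0^\tau\ve(t)^2dt .
\]
Gronwall's inequality gives $\ve(\tau)\le C_*\delta$, where $C_*\ge2$ depends only on $q,T,s$.

The function $\ve(\tau)$ is continuous and $\ve(0)\le2\delta$. If $\delta\le\delta_0:=\ve_1/(2C_*)$, it therefore never reaches $\ve_1$, and $\ve(T)\le C_*\delta$. Take $\delta=\Loss_s(p)^{1/2}$, or let $\delta\to0$ if the loss is zero. \qed

\subsection{Proof of Theorem \ref{T2}}
We add a fast standing wave that vanishes at both ends of the interval. Through the nonlinearity it displaces the background, and the ansatz includes this displacement.

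\emph{Step 1: the background.} Fix $m\ge1$, $0<\nu<T$, and a real $a_0\in C_c^\infty(-1,0)$ with $\int a_0^2=1$. Put
\[
a(t)=\sqrt{m/\nu}\;a_0\Big(\frac{t-T}\nu\Big),\qquad \xi(t)=4\int_0^ta^2,\qquad u(x,t)=q(x-\xi(t),t).
\]
Then $f:=r[u]+4ia^2u_x=r[q](x-\xi(t),t)$ is bounded uniformly in $\nu$ and vanishes on $\Omega$ for $t\le T-\nu$. At $x=0,1$, the function $u-q$ is bounded, vanishes for $t\le T-\nu$, and has time derivative $O(1+m/\nu)$. Interpolating between $L^2$ and $H^1$, we get
\begin{equation}\label{back}
\|f\|_{L^2(\Omega)}\lesssim\nu^{1/2},\qquad \|(u-q)(j,\cdot)\|_{H^s(0,T)}\le C_m\nu^{1/2-s}.
\end{equation}

\emph{Step 2: the standing wave.} Let $\kappa\in\pi\mathbb N$ be large, and put $y=\kappa x$, $\vartheta=\kappa^2t$ and $e_{jl}=e^{i(jy-l\vartheta)}$. We seek $p=\Phi_0+\kappa^{-1}\Phi_1+\kappa^{-2}\Phi_2$. Each $\Phi_i$ is a finite sum of modes $e_{jl}$, with smooth coefficients in $(x,t)$ that do not depend on $\kappa$. Take
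\[
\Phi_0=u+A\,(e_{1,1}-e_{-1,1}),\qquad A=a(t)\exp\Big(-i\int_0^x\big(\tfrac32a^2+|u|^2\big)dx'\Big).
\]
The operator $\mathcal L=i\partial_\vartheta+\partial_y^2$ multiplies $e_{jl}$ by $l-j^2$. For $l\le3$, its only null modes are $e_{0,0}$ and $e_{\pm1,1}$. Write $\mathcal C=|\Phi_0|^2\Phi_0$. The coefficient of $\kappa^2$ in $r[p]$ is $\mathcal L\Phi_0=0$. The coefficients of $\kappa$ and of $1$ are
\begin{gather}
\mathcal L\Phi_1+\partial_y(2\partial_x\Phi_0+i\mathcal C),\label{o1}\\
\mathcal L\Phi_2+\partial_y\big(2\partial_x\Phi_1+2i|\Phi_0|^2\Phi_1+i\Phi_0^2\bar\Phi_1\big)+(i\partial_t+\partial_x^2)\Phi_0+i\partial_x\mathcal C.\label{o0}
\end{gather}

The modes of $\mathcal C$ have $-1\le l\le2$. Its $e_{\pm1,1}$ coefficients are $\pm(3a^2+2|u|^2)A$, and its $e_{0,0}$ coefficient is $(|u|^2+4a^2)u$. By the choice of $A$, the second term of \eqref{o1} has no null modes. Inverting $\mathcal L$ makes \eqref{o1} vanish, and determines $\Phi_1$ up to a term $\beta_+e_{1,1}+\beta_-e_{-1,1}$.

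In \eqref{o0}, the terms other than $\mathcal L\Phi_2$ have $l\le3$. Setting their $e_{\pm1,1}$ coefficients to zero gives an inhomogeneous real-linear system of ordinary differential equations in $x$ for $\beta_\pm$, with smooth coefficients. Solve it with $\beta_\pm(0,t)=0$. Then choose $\Phi_2$ to cancel all non-null modes. What remains of \eqref{o0} is its $e_{0,0}$ coefficient, which is $f$. Hence, for fixed $m$ and $\nu$,
\[
r[p]=f+O(\kappa^{-1})\ \text{ uniformly on }\Omega,\qquad p=q\ \text{ for }t\le T-\nu .
\]

At $x=0,1$ we have $\sin\kappa x=0$. So there $p-u=O(\kappa^{-1})$ and $\partial_t(p-u)=O(\kappa)$, and the $H^s$ norm of $p-u$ is $O(\kappa^{2s-1})$. By the Riemann--Lebesgue lemma, $\|p\|_{L^2(\Omega)}^2\to\|u\|_{L^2(\Omega)}^2+2m$ as $\kappa\to\infty$. Using \eqref{back}, choose $\nu$ small and then $\kappa$ large. This gives a smooth $p$ with
\begin{equation}\label{bad}
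\Loss_s(p)<1/m,\qquad \|p\|_{L^2(\Omega)}^2>m .
\end{equation}

\emph{Step 3: networks.} For a smooth nonpolynomial activation, networks with one hidden layer approximate every smooth function in $C^2$ on compact sets \cite[Theorem 4.1]{Pi}. Further hidden layers can approximate the identity, since $h^{-1}\tanh(hy)\to y$ in $C^2$ on compact sets as $h\to0$. The conditions \eqref{bad} are open in $C^2(\Omega)$, so a $\tanh$ network $p_m$ of the prescribed depth satisfies them. Then $\||p_m|-|q|\|_{L^2}\ge\sqrt m-\|q\|_{L^2}$.

To view $p_m$ as an IPINN, set every $na_i^d$ equal to a number $c>0$, and divide the hidden weights and biases by $c$. The function is unchanged, and $\Loss_{\rm slope}=e^{-c/n}$ is as small as we wish. \qed

\subsection{Rational soliton and rogue wave solutions}
The nonsingular rational solitons and rogue waves of \cite{GLL} are smooth. Both theorems therefore apply to them at every order and on every bounded rectangle. This covers the four examples of \cite{PLC}: the one-rational soliton, the first and second order genuine rational solitons, and the second order rogue wave.

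By the density statement just used, the infimum of $\Loss_1+\Loss_{\rm slope}$ over IPINN networks is zero. By Theorem \ref{T1}, \emph{every} minimizing sequence converges to the wave in $C([0,T];L^2)$, with error $O(\Loss_1^{1/2})$. By Theorem \ref{T2}, $\Loss_0+\Loss_{\rm slope}$ has minimizing sequences whose relative $L^2$ error tends to infinity. If the Dirichlet data are built into the ansatz, then $g_0=g_1=0$, and the usual initial and residual terms already control the error.

\section{Conclusion}

For the DNLS on an interval, the boundary term decides whether the PINN loss controls the error. With more than half a time derivative on the boundary mismatch, a small loss bounds the $L^2$ error at the optimal rate, uniformly over all networks. With less than half a derivative there is no such bound, and adaptive activation functions do not restore it. Taking $r=0$ in Theorem \ref{T1} also shows that, among smooth solutions, the Dirichlet problem is pointwise Lipschitz stable in the critical space $L^2$.

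The results concern the integrated loss. To use them with collocation one needs an upper bound for the integrals in \eqref{loss}, for instance by certified quadrature as in \cite{GMP}. We have not evaluated the constants $C$ and $\delta_0$, and we make no claim about the convergence of a particular optimizer. Theorem \ref{T2} allows the width and weights to grow, so it does not contradict the experiments in \cite{PLC}. The endpoint $s=1/2$ remains open.

\end{document}
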